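\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sy}{\mathcal S}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Brr}[1]{{}_{#1}\!\Br}

\title[Brauer classes as single symbols]{Every $p^n$ torsion Brauer class in characteristic $p$ is a single symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beli defined symbols $((\cdot,\cdot))_{p^m,p^n}$ on the Witt vectors of a field $K$ of characteristic $p$. His representation theorem writes the elements of $\Brr{p^n}(K)$ as sums of such symbols. We prove that one symbol is enough, over every commutative ring $R$ of characteristic $p$. If $R$ is generated over $R^p$ by $t_0,\ldots,t_{d-1}$ and $b=(t_0,\ldots,t_{d-1},0,\ldots)$, then the group morphism
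$$W_n(R)\to\Brr{p^n}(R),\qquad a\mapsto((a,b))_{p^n,p^{n+d-1}},$$
is surjective. The number $n+d-1$ is optimal. For fields of finite $p$-rank we also obtain a presentation of $\Brr{p^n}(K)$ by symbols with a fixed second entry.

More generally, we determine the set of values of $((\cdot,\cdot))_{p^m,p^n}$ for all $m,n$. We show that a sum of cyclic classes of prescribed degrees is always such a value if and only if the indices of its multiples allow it. In the process we extend Albert's cyclicity theorem for $p$-algebras to all commutative rings of characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $p$. Unless stated otherwise, a ring is a commutative $\FF_p$-algebra. The Brauer group $\Br(R)$ of Azumaya algebras is written additively, $\Brr n(R)$ is its $n$-torsion and $\Br(S/R)$ is the kernel of $\Br(R)\to\Br(S)$. On the ring $W(R)$ of $p$-typical Witt vectors we have the Frobenius $F$, the Verschiebung $V$ and the map $\wp=F-1$. We put $[t]=(t,0,0,\ldots)$ and $W_n(R)=W(R)/V^nW(R)$. For an integer $k$ we put $k_+=\max\{k,0\}$.

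For $a\in W_n(R)$ the equation $\wp(\xi)=a$ defines a Galois extension $E_a$ of $R$ with group $\ZZ/p^n\ZZ$, generated by $\xi\mapsto\xi+1$. If $t\in R^\times$, we adjoin $y$ with $y^{p^n}=t$ and $y\xi y^{-1}=\xi+1$. The result is called a cyclic algebra of degree $p^n$, and its class is Witt's symbol $[a,t)_{p^n}$. This symbol is bilinear, it vanishes when $t$ is a norm from $E_a$, and $p[a,t)_{p^n}=[a,t)_{p^{n-1}}$.

In [B1] Beli constructs a second family of symbols. He starts with a Weyl algebra $B_{m,n}$, generated by the entries of two Witt vectors $x,y$ of lengths $m,n$. Its commutation rules are the integral form of the relations $[w_j(y),w_i(x)]=\delta_{i,j}p^i$ between ghost components. For a field $K$ and $a\in W_m(K)$, $b\in W_n(K)$, the quotient
$$A_{((a,b))_{p^m,p^n}}=B_{m,n}(K)/(F^nx-a,\,F^my-b)$$
is central simple of degree $p^{mn}$. Its class $((a,b))_{p^m,p^n}$ is killed by $p^{\min\{m,n\}}$. We call it a {\em symbol of type $(m,n)$} and abbreviate it to $((a,b))_{m,n}$, or to $((a,b))_n$ if $m=n$. The representation theorem [B1, Theorem 5.10] (see also [B2]) identifies $\Brr{p^n}(K)$ with a quotient of $\Omega^1(W_n(K))$, by $a\diff b\mapsto((a,b))_n$. Thus every class is a finite sum of symbols.

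Our main result, Theorem 5.2, replaces the sum by one symbol and the field by any ring. It says that $\Brr{p^n}(R)$ is exactly the set of symbols of the types $(n,m)$ with $m\geq1$. If $R=R^p[t_0,\ldots,t_{d-1}]$, the same second entry $b=(t_0,\ldots,t_{d-1},0,\ldots)$ serves for all classes:
$$\Brr{p^n}(R)=\{((a,b))_{n,n+d-1}\mid a\in W_n(R)\}.$$
We also find all the types that suffice. Every class of $\Brr{p^e}(R)$ is a symbol of type $(m,n)$, for every such ring $R$, if and only if
$$d(e-k)\leq(m-k)_+(n-k)_+\qquad\text{for }0\leq k<e.$$
For a field of finite $p$-rank we determine the relations too (Theorem 5.5). We do not determine them for general rings.

The proof has two main parts. In \S3 we describe the values of the symbols. Over a field the answer is that the algebras $A_{((a,b))_{p^m,p^n}}$ are, up to isomorphism, exactly the tensor products of $m+n-1$ cyclic algebras of degrees
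$$p,\,p^2,\ldots,p^{l-1},\,p^l,\ldots,p^l,\,p^{l-1},\ldots,p^2,\,p,\qquad l=\min\{m,n\}.$$
In \S4 we decide when the sums of cyclic classes with one list of degrees can be rewritten with another list. This is governed by the dominance order (Theorem 4.4).

The closest earlier results are the following. Over a field of $p$-rank $d$, a class in $\Brr{p^n}(K)$ is a sum of $d$ classes of cyclic algebras of degree $p^n$; see [CM]. Albert proved that a tensor product of cyclic $p$-algebras over a field is cyclic [A, Chapter VII]; see [CFM] and [C] for refinements. Together these facts give, over a field, one symbol of type $(nd,nd)$, with both entries depending on the class. In \S4 we use Albert's idea of changing a slot by a norm. The additional work is to do this without denominators and with control of a second slot. For $n=1$ and a field, our Proposition 3.1 is a form of the classical description, by one derivation, of the algebras split by a purely inseparable extension of exponent one. That description goes back to Jacobson [J], and the exponent one theory over rings is due to Yuan [Y]. Knus, Ojanguren and Saltman [KOS] proved that the symbols $((a,b))_1$ generate $\Brr p(R)$ for every ring $R$, and we use their theorem in \S5. Saltman [S] constructed ``almost cyclic'' $p^n$th roots of these generators. Like him, we work over polynomial rings and then specialize.

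\section{The symbols $((\cdot,\cdot))_{p^m,p^n}$ over rings}

We use two standard facts.

(F1) If $R$ is a regular noetherian domain with fraction field $K$, then $\Br(R)\to\Br(K)$ is injective [AG, Theorem 7.2].

(F2) If $E/R$ is Galois with group $G$ and $\Pic(E)=0$, then crossed products give $H^2(G,E^\times)\cong\Br(E/R)$ [CHR, Corollary 5.5]. In particular, if $a\in W_n(R)$ and $\Pic(E_a)=0$, every class split by $E_a$ is $[a,t)_{p^n}$ for some $t\in R^\times$.

By [B1, Lemma A.1 and Theorem A.2], $B_{m,n}(\FF_p)$ is an Azumaya algebra of degree $p^{mn}$ over its center, which is the polynomial ring in the entries of $F^nx$ and $F^my$. Base change therefore allows the following definition.

\begin{definition}
For a ring $R$, $a,b\in W(R)$ and $m,n\geq0$, we denote by $((a,b))_{m,n}\in\Br(R)$ the class of $B_{m,n}(R)/(F^nx-a,F^my-b)$. Here $a$ and $b$ are truncated to lengths $m$ and $n$. The class is $0$ if $m=0$ or $n=0$.
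\end{definition}

\begin{proposition}
The symbols commute with ring morphisms and have the following properties.

(i) $((a,b))_{m,n}$ is additive in $a$ and in $b$, and $((a,b))_{m,n}=-((b,a))_{n,m}$.

(ii) $((a,bc))_n=((ab,c))_n+((ac,b))_n$.

(iii) If $n\geq1$ then $((Fa,b))_{m,n}=((a,Vb))_{m,n}=((a,b))_{m,n-1}$. If $m\geq1$ then $((a,Fb))_{m,n}=((Va,b))_{m,n}=((a,b))_{m-1,n}$. In particular, $((a,F^nb))_n=0$.
\end{proposition}

\begin{proof}
The first claim is clear. Over fields, (i)--(iii) are [B1, Theorems 4.6 and 5.2]. Each identity involves finitely many entries of $a,b,c$. By (F1) it holds over the polynomial ring over $\FF_p$ in these entries, and we specialize to $R$.
\end{proof}

\begin{lemma}
Let $a,b\in W(R)$, $t\in R$, $m,n\geq1$ and $j\geq0$.

(i) $p((a,b))_{m,n}=((a,b))_{m-1,n-1}$.

(ii) $((a,[t]))_{n,n+j}=((a[t]^{p^j-1},[t]))_n$.

(iii) $((a,[t]))_n=((F^j(a)[t]^{p^j-1},[t]))_n$.
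\end{lemma}

\begin{proof}
For (i) we write $pa=FVa$ and use Proposition 2.1(iii). For (ii) we have
$$((a,[t]))_{n,n+j}=((a,[t]^{p^j}))_{n+j}=p^j((a[t]^{p^j-1},[t]))_{n+j},$$
and we apply (i). Finally, (iii) follows from (ii), since $((a,[t]))_n=((F^ja,[t]))_{n,n+j}$.
\end{proof}

\begin{definition}
For $e\geq0$ and $t\in R$ we put
$$D_e(t)=\{((a,[t]))_e\mid a\in W(R)\},\qquad C_e(R)=\bigcup_{t\in R}D_e(t).$$
The elements of $C_e(R)$ are called cyclic classes of degree $p^e$. For a sequence $\lambda=(e_1,\ldots,e_r)$ of nonnegative integers we put
$$C_\lambda(R)=\{\alpha_1+\cdots+\alpha_r\mid\alpha_i\in C_{e_i}(R)\},\qquad|\lambda|_k=\sum_i(e_i-k)_+.$$
We denote by $\Sy_{m,n}(R)$ the set of all symbols of type $(m,n)$ over $R$.
\end{definition}

Note that $D_e(t)$ is a subgroup of $\Brr{p^e}(R)$, and that $D_e(t)=pD_{e+1}(t)\subseteq D_{e+1}(t)$. The sets $C_\lambda(R)$ and $\Sy_{m,n}(R)$ need not be groups. The next lemma explains the word ``cyclic''.

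\begin{lemma}
Let $e\geq1$.

(i) For $a\in W_e(R)$ and $t\in R$, the class $((a,[t]))_e$ is split by $E_{a[t]}$.

(ii) There is an integer $u$ prime to $p$, depending only on $p$ and $e$, such that $((a,[t]))_e=[ua[t],t)_{p^e}$ whenever $t\in R^\times$.

In particular, if $K$ is a field then $C_e(K)$ is the set of classes of cyclic algebras of degree $p^e$.
\end{lemma}

\begin{proof}
(i) Suppose first that $t$ is invertible. Over $E_{a[t]}$ we have $a=(F\xi-\xi)[t]^{-1}$, while Lemma 2.2(iii) gives $((\xi[t]^{-1},[t]))_e=((F(\xi)[t]^{-1},[t]))_e$. So the class vanishes. In general we may assume that $R=\FF_p[a_0,\ldots,a_{e-1},t]$. Then $E_{a[t]}$ is \'etale over $R$, so it is a finite product of regular domains, in each of which $t\neq0$. We conclude by (F1).

(ii) It is enough to take $R=\FF_p[c_0,\ldots,c_{e-1},t^{\pm1}]$ and $a=c[t]^{-1}$. Then $E_c=\FF_p[\xi_0,\ldots,\xi_{e-1},t^{\pm1}]$ has trivial Picard group. By (i) and (F2), $\beta:=((a,[t]))_e$ equals $[c,\varepsilon t^u)_{p^e}$ for some $\varepsilon\in\FF_p^\times$ and $u\in\ZZ$. As $\varepsilon=\varepsilon^{p^e}$, we get $\beta=u[c,t)_{p^e}$. By the formula for $((\cdot,\cdot))_p$ in [B1, \S1], over the fraction field we have $p^{e-1}\beta=((c_0t^{-1},t))_1=[c_0,t)_p$. This is not zero, because $c_0\notin\wp(\FF_p(c_0,\ldots,c_{e-1}))$, so that every nonzero norm from the corresponding extension has degree in $t$ divisible by $p$. Hence $p\nmid u$.
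\end{proof}

We now describe the classes split by radical extensions. The first step belongs to the exponent one theory of [Y]. We include a proof.

\begin{lemma}
If $S=R[x]/(x^p-t)$ then $\Br(S/R)\subseteq D_1(t)$.
\end{lemma}

\begin{proof}
Let $A$ be an Azumaya $R$-algebra with $A\otimes_RS\cong\End_S(P)$, where $P$ is faithfully projective over $S$, and so over $R$. The centralizer $A'=\End_A(P)$ of $A$ in $\End_R(P)$ is an Azumaya algebra which contains $S$, and $[A']=-[A]$.

Locally for the faithfully flat topology on $R$, we have $A=M_k(R)$, $P=L^k$ and $A'=\End_R(L)$, where $L$ is an invertible $S$-module. Since $\Spec S\to\Spec R$ is a homeomorphism, after localizing further we have $L=S$. In $\End_R(S)$ the $R$-linear map $z\mapsto zx-xz$ has kernel $S$ and sends $\diff/\diff x$ to $1$. By faithful flatness, the same map on $A'$ has kernel $S$ and takes the value $1$. Also, $A'$ has degree $p$.

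Take $y\in A'$ with $yx-xy=1$. Then $y^p$ commutes with $x$, so $y^p=g(x)$ with $\deg g<p$. It commutes with $y$, so $g'=0$ and $y^p=c\in R$. We obtain a morphism $A_{((t,c))_{p,p}}\to A'$ of Azumaya algebras of the same degree, which must be an isomorphism. Thus $[A]=((c,t))_1$.
\end{proof}

Over fields the next result is due to Albert [A, Chapter VII, Theorem 28].

\begin{proposition}
If $S=R[x_1,\ldots,x_r]/(x_1^{p^{e_1}}-t_1,\ldots,x_r^{p^{e_r}}-t_r)$ then
$$\Br(S/R)=D_{e_1}(t_1)+\cdots+D_{e_r}(t_r).$$
\end{proposition}

\begin{proof}
Let $M$ be the right side. Over $S$ we have $[t_i]=F^{e_i}[x_i]$, so $S$ splits $M$. For the converse we use induction on $\sum e_i$, for all rings at once. We may discard the indices with $e_i=0$ and assume that $r\geq1$. Let $\alpha\in\Br(S/R)$ and $R'=R[s]/(s^p-t_1)$. We regard $S$ as an $R'$-algebra by $s=x_1^{p^{e_1-1}}$. By induction,
$$\alpha_{R'}=((a_1,[s]))_{e_1-1}+\sum_{i\geq2}((a_i,[t_i]))_{e_i}$$
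for some vectors $a_i\in W(R')$. By Proposition 2.1(iii) and Lemma 2.2(iii) this equals
$$((Fa_1,[t_1]))_{e_1}+\sum_{i\geq2}((F(a_i)[t_i]^{p-1},[t_i]))_{e_i}.$$
Since $Fa_i\in W(R)$, this expression defines an element $\beta\in M$. By Lemma 2.4, $\alpha-\beta\in\Br(R'/R)\subseteq D_1(t_1)\subseteq M$.
\end{proof}

\section{The set of values of $((\cdot,\cdot))_{p^m,p^n}$}

We first fix the second entry of the symbol. The values then form a group.

\begin{proposition}
Let $n,r\geq1$ and $b=(b_0,b_1,\ldots)\in W(R)$. Put
$$I=\{((a,b))_{n,n+r-1}\mid a\in W(R)\},\qquad M=D_n(b_0)+\cdots+D_n(b_{r-1}).$$
Then $M\subseteq I$. If $b_i=0$ for all $i\geq r$, then $M=I$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the subring of $W(R)$ generated by $F^nW(R)$ and $[b_0],\ldots,[b_{r-1}]$. By Lemma 2.2(iii) with $j=n$, the group $M$ is generated by the classes $((a,[b_i]))_n$ with $a\in\Lambda$ and $i<r$.

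{\em Step 1. If $a\in\Lambda$ and $c\in W(R)$ then $((a,c))_{n,n-1}\in pM$.}

By additivity we may assume that $a=F^n(v)\prod_{i<r}[b_i]^{k_i}$. Then
$$((a,c))_{n,n-1}=((Fa,c))_n=-((c,\,F^{n+1}(v)\textstyle\prod_{i<r}[b_i]^{pk_i}))_n.$$
We expand the last symbol by Proposition 2.1(ii). The term with second entry $F^{n+1}v$ is zero. The terms with second entry $[b_i]$ add up to an element of $pk_iD_n(b_i)$. This proves the claim.

{\em Step 2. We have $M\subseteq I+pM$.}

Let $a\in\Lambda$ and $0\leq j<r$. Then
$$((a,b))_{n,n+j}=((F^{r-1-j}a,b))_{n,n+r-1}\in I.$$
Write $b=\sum_{i\leq j}V^i[b_i]+V^{j+1}c$. Proposition 2.1(iii) and Lemma 2.2(ii) give
\begin{equation}\label{tri}
((a,b))_{n,n+j}=((a,[b_j]))_n+\sum_{i<j}((a[b_i]^{p^{j-i}-1},[b_i]))_n+((a,c))_{n,n-1}.
\end{equation}
The last term is in $pM$ by Step 1, and the vectors $a[b_i]^{p^{j-i}-1}$ are in $\Lambda$. By induction on $j$ we get $((a,[b_j]))_n\in I+pM$ for all $a\in\Lambda$. This proves Step 2.

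By iteration, $M\subseteq I+p^nM=I$. Finally, \eqref{tri} holds for every $a\in W(R)$. If $b_i=0$ for $i\geq r$, we take $j=r-1$ and $c=0$ in it, and we get $I\subseteq M$.
\end{proof}

\begin{definition}
For $m,n\geq1$ we denote by $\delta(m,n)$ the sequence of lengths of the diagonals of an $m\times n$ rectangle,
$$\delta(m,n)=(\min\{i,m,n,m+n-i\})_{1\leq i\leq m+n-1}.$$
If $m$ or $n$ is $0$, it is the empty sequence.
\end{definition}

If $m\geq n\geq1$, then $\delta(m,n)$ contains each of $1,\ldots,n-1$ twice and contains $n$ exactly $m-n+1$ times. Removing one term $n$ leaves $\delta(m-1,n)$. The sum of the terms is $mn$. If we subtract $k\leq n$ from every term and keep the positive results, we get $\delta(m-k,n-k)$. Hence
\begin{equation}\label{delta}
|\delta(m,n)|_k=(m-k)_+(n-k)_+\qquad\text{for all }k\geq0.
\end{equation}

\begin{theorem}
For every ring $R$ and all $m,n\geq0$ we have $\Sy_{m,n}(R)=C_{\delta(m,n)}(R)$.
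\end{theorem}

\begin{proof}
Both sides are symmetric in $m,n$, and both are $\{0\}$ if $mn=0$. By induction on $m+n$, it is enough to prove that
$$\Sy_{n,m}(R)=C_n(R)+\Sy_{n,m-1}(R)\qquad\text{if }m\geq n\geq1.$$
For $b=[t]+Vc$ we have
$$((a,b))_{n,m}=((a[t]^{p^{m-n}-1},[t]))_n+((a,c))_{n,m-1}.$$
Every $b$ has this form, which gives one inclusion.

Conversely, let $\alpha=\beta+((a,c))_{n,m-1}$ with $\beta\in D_n(t)$, and put $b=[t]+Vc$. The same formula shows that $\alpha-((a,b))_{n,m}\in D_n(t)=D_n(b_0)$. By Proposition 3.1 with $r=m-n+1$, this difference is $((a',b))_{n,m}$ for some $a'$. So $\alpha=((a+a',b))_{n,m}$.
\end{proof}

Central simple algebras with the same class and the same degree are isomorphic. By Lemma 2.3 we get:

\begin{corollary}
Let $m,n\geq1$. An algebra over a field of characteristic $p$ is isomorphic to some $A_{((a,b))_{p^m,p^n}}$ if and only if it is a tensor product $A_1\otimes\cdots\otimes A_{m+n-1}$, where $A_i$ is cyclic of degree $p^{\min\{i,m,n,m+n-i\}}$.
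\end{corollary}

\section{Sums of cyclic classes and the dominance order}

We now compare the sets $C_\lambda(R)$. The first lemma moves the second slot of a cyclic algebra along a polynomial with coefficients in $R$ and derivative $1$. The condition on the derivative will make a certain radical extension regular, so that (F1) applies to it.

\begin{lemma}
Let $R$ be a noetherian domain with fraction field $K$, let $0\neq s\in R$ and let $e,f\geq1$. Let $\chi\in W_e(R)$ have its entries in $sR$, and assume that $\chi_0\notin\wp(K)$. Then there is a polynomial
$$P(z)=s+\sum_{i=0}^Nl_iz^{p^i},\qquad l_0=1,\quad l_i\in R^{p^f}[s],$$
such that $[\chi,P(z_0))_{p^e}=[\chi,s)_{p^e}$ in $\Br(L)$ for every field $L\supseteq K$ and every $z_0\in L$ with $P(z_0)\neq0$.
\end{lemma}

\begin{proof}
Let $E=E_\chi$, with Galois group $G=\ZZ/p^e\ZZ$ and trace $\Tr$. Since $\chi_0\notin\wp(K)$, the algebra $E_K=E\otimes_RK$ is a field.

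{\em Step 1. The construction of $P$.}

The Galois extension $E/sE$ of $R/sR$ is split, so it contains an idempotent of trace $1$. As $\Tr:E\to R$ is surjective, any lift of this idempotent can be corrected by an element of $sE$ so that its trace becomes $1$. Thus there are $\theta_0,\rho_0\in E$ with $\Tr\theta_0=1$ and $\wp(\theta_0)=s\rho_0$. Since $E$ is a noetherian $R$-module, there is a relation
$$\sum_{i=0}^Nc_i\rho_0^{p^{N-i}}=0,\qquad c_i\in R,\quad c_0=1.$$
Put $q=p^{N+f}$ and
$$\theta=\theta_0^q,\qquad\rho=\rho_0^qs^{q-1},\qquad l_i=c_i^{p^{f+i}}s^{(q-1)(p^i-1)}.$$
These $l_i$ define $P$. We have $\Tr\theta=1$ and $\wp(\theta)=s\rho$. Moreover,
\begin{equation}\label{rel}
\sum_{i=0}^N(\rho l_i)^{p^{N-i}}=s^{(q-1)p^N}\Big(\sum_{i=0}^Nc_i\rho_0^{p^{N-i}}\Big)^q=0.
\end{equation}

{\em Step 2. There is $h\in E[z]$ with $\Tr h=1$ and $h^p-h=\rho P$.}

Modulo the additive group $\wp(zE[z])$, the monomial $\rho l_iz^{p^i}$ is congruent to $(\rho l_i)^{p^{N-i}}z^{p^N}$. By \eqref{rel} there is $g\in zE[z]$ with $\wp(g)=\rho(P-s)$. Then $h=\theta+g$ satisfies $\wp(h)=\rho P$. We have $s\Tr\rho=\wp(\Tr\theta)=0$, so $\Tr\rho=0$ and $\wp(\Tr h)=0$. Since $R[z]$ is a domain, $\Tr h\in\FF_p$. Its value at $z=0$ is $1$.

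{\em Step 3. The polynomial $P/s$ is a norm from $E_K[z]$.}

Let $\pi$ be a monic irreducible factor of $P$ in $K[z]$. Then $E_K[z]/(\pi)$ is a Galois algebra over the field $K[z]/(\pi)$. It is a product of fields permuted transitively by $G$, and these all have the same stabilizer $H$, because $G$ is abelian. The image $\bar h$ of $h$ satisfies $\bar h^p=\bar h$. So its components are in $\FF_p$, and it is fixed by $H$. If $H\neq0$, then $p$ divides $|H|$ and $\Tr\bar h=0$, contrary to Step 2. Hence $H=0$. This means that $\pi$ is the product of the $G$-conjugates of a monic polynomial $\pi_1\in E_K[z]$.

Since $P(0)=s\neq0$, we may form $\pi_1(z)/\pi_1(0)$, whose norm is $\pi(z)/\pi(0)$. The product of the polynomials $\pi(z)/\pi(0)$ is $P/s$. This proves Step 3.

Taking $z=z_0$, we see that $P(z_0)/s$ is the norm of an element of $E\otimes_RL$. This element is a unit, as its norm is not zero. The lemma follows.
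\end{proof}

\begin{proposition}
If $e\geq f\geq1$ then, for every ring $R$,
$$C_e(R)+C_f(R)\subseteq C_{e+1}(R)+C_{f-1}(R).$$
\end{proposition}

\begin{proof}
Let $\alpha=((a,[s]))_e+((c,[t]))_f$. By specialization we may assume that $R$ is the polynomial ring $\FF_p[a_0,\ldots,a_{e-1},c_0,\ldots,c_{f-1},s,t]$. Let $K$ be its fraction field. By Lemma 2.3(ii), the first term of $\alpha$ becomes $[\chi,s)_{p^e}$ over $K$, where $\chi=ua[s]$. The entries of $\chi$ are in $sR$. Also $\chi_0=ua_0s\notin\wp(K)$, since it has degree $1$ in $s$. Take $P$ from Lemma 4.1 and put
$$s'=s^p+\sum_{i=0}^Nl_i^pt^{p^i},\qquad S=R[x,y]/(x^{p^{e+1}}-s',\ y^{p^{f-1}}-s).$$
We have $s'-t\in R^p$. So the Jacobian matrix of the two equations with respect to $t,s$ is minus the identity, and $S$ is smooth over $\FF_p$. Also $S$ is free over $R$ and $\Spec S\to\Spec R$ is a homeomorphism. Hence $S$ is a regular domain containing $R$. Let $L$ be its fraction field.

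The element $t$ is a root of the polynomial
$$s^p-s'+\sum_{i=0}^Nl_i^pT^{p^i},$$
whose derivative with respect to $T$ is $1$. Its coefficients are in $L^{p^f}$, because $s^p=y^{p^f}$, $s'=x^{p^{e+1}}$ and $l_i^p\in R^{p^{f+1}}[s^p]$. So $t$ is both separable and purely inseparable over $L^{p^f}$, that is, $t\in L^{p^f}$. Therefore $L$ splits $((c,[t]))_f$.

In particular, $t=z_0^p$ with $z_0\in L$. Then $P(z_0)^p=s'$, so $P(z_0)=x^{p^e}\neq0$. Over $L$ we get $[\chi,s)_{p^e}=[\chi,x^{p^e})_{p^e}=0$.

Thus $\alpha_L=0$, and $\alpha_S=0$ by (F1). By Proposition 2.5, $\alpha\in D_{e+1}(s')+D_{f-1}(s)$.
\end{proof}

For the lower bounds we use the usual generic tensor products.

\begin{lemma}
Let $\lambda=(e_1,\ldots,e_r)$. There are a field $K$ with $[K:K^p]=p^r$ and a class $\alpha\in C_\lambda(K)$ such that $p^k\alpha$ has index $p^{|\lambda|_k}$ for every $k\geq0$.
\end{lemma}

\begin{proof}
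Let $K_0$ be the perfect closure of the rational function field $\FF_p(c_1,\ldots,c_r)$. Take $K=K_0(t_1,\ldots,t_r)$ and $\alpha=\sum_i[[c_i],t_i)_{p^{e_i}}$. Then $p^k\alpha=\sum_i[[c_i],t_i)_{p^{f_i}}$, where $f_i=(e_i-k)_+$.

The $c_i$ are linearly independent in $K_0/\wp(K_0)$. So the tensor product $E$ of the cyclic extensions of $K_0$ defined by $[c_i]\in W_{f_i}(K_0)$ is a field. Consider the skew polynomial ring over $E$ in commuting variables $y_1,\ldots,y_r$, where $y_i$ acts on the $i$th factor of $E$ by the generator of its Galois group, and trivially on the other factors. This ring has no zero divisors. The tensor product of our cyclic algebras is its central localization, with $t_i=y_i^{p^{f_i}}$. Hence it is a division algebra, of degree $p^{\sum f_i}$.
\end{proof}

\begin{theorem}
For finite sequences $\lambda,\mu$ of nonnegative integers the following are equivalent.

(i) $C_\lambda(R)\subseteq C_\mu(R)$ for every ring $R$.

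(ii) $C_\lambda(K)\subseteq C_\mu(K)$ for the field $K$ of Lemma 4.3.

(iii) $|\lambda|_k\leq|\mu|_k$ for every $k\geq0$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If $\alpha\in C_\mu(K)$, then the index of $p^k\alpha$ divides $p^{|\mu|_k}$, by Lemmas 2.2(i) and 2.3. So (ii) implies (iii).

Assume (iii). After adding zeros and reordering, we have $\lambda=(e_1\geq\cdots\geq e_r)$ and $\mu=(f_1\geq\cdots\geq f_r)$. Let $\Sigma_j$ denote the sum of the first $j$ terms of a sequence. Taking $k=f_j$ we get
$$\Sigma_j\lambda\leq|\lambda|_k+jk\leq|\mu|_k+jk=\Sigma_j\mu.$$
We deduce (i) from the inequalities $\Sigma_j\lambda\leq\Sigma_j\mu$, by induction on $\sum_j(\Sigma_j\mu-\Sigma_j\lambda)$. If this sum is zero then $\lambda=\mu$. Otherwise let $i$ be the first index with $e_i\neq f_i$. Then $e_i<f_i$ and, if $i>1$, $f_i\leq f_{i-1}=e_{i-1}$.

{\em Case 1: $\Sigma_j\lambda<\Sigma_j\mu$ for all $j\geq i$.} We obtain $\lambda'$ from $\lambda$ by replacing $e_i$ with $e_i+1$. Then $C_\lambda(R)\subseteq C_{\lambda'}(R)$, as $C_{e_i}(R)\subseteq C_{e_i+1}(R)$.

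{\em Case 2: there is a least $j>i$ with $\Sigma_j\lambda=\Sigma_j\mu$.} Then $e_j>f_j$ and, if $j<r$, $f_j\geq f_{j+1}\geq e_{j+1}$. We obtain $\lambda'$ by replacing $e_i,e_j$ with $e_i+1,e_j-1$. Since $e_i\geq e_j\geq1$, Proposition 4.2 gives $C_\lambda(R)\subseteq C_{\lambda'}(R)$.

In both cases $\lambda'$ is nonincreasing, its partial sums are still bounded by those of $\mu$, and their total has increased. So the induction hypothesis applies to $\lambda'$.
\end{proof}

By Theorem 3.2 and \eqref{delta}, the case $\mu=\delta(m,n)$ reads as follows.

\begin{corollary}
Every sum of cyclic classes of degrees $p^{e_1},\ldots,p^{e_r}$, over every ring, is a single symbol of type $(m,n)$ if and only if
$$\sum_{i=1}^r(e_i-k)_+\leq(m-k)_+(n-k)_+\qquad\text{for all }k\geq0.$$
If the condition fails, there is a counterexample over a field of $p$-rank $r$.
\end{corollary}

For example, all sums of $r$ cyclic classes of degree $p$ are symbols of type $(m,n)$ exactly when $mn\geq r$. All sums of $r\geq1$ cyclic classes of degree $p^n$, where $n\geq1$, are symbols of type $(n,m)$ exactly when $m\geq n+r-1$.

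\section{The representation theorem}

By [KOS, p. 46] (see also [S, \S1]), for every ring $R$ the group $\Brr p(R)$ is generated by the symbols $((a,b))_1$ with $a,b\in R$. We need the following consequence.

\begin{lemma}
If $R$ is generated as an $R^p$-algebra by a family $(t_i)_{i\in J}$, then $\Brr{p^n}(R)=\sum_{i\in J}D_n(t_i)$.
\end{lemma}

\begin{proof}
Let $M_n$ be the right side. Every $b\in R$ is a polynomial in the $t_i$ over $R^p$, so $((a,b))_1\in M_1$ by Proposition 2.1. This settles $n=1$. If $n>1$ and $\alpha\in\Brr{p^n}(R)$, then $p^{n-1}\alpha\in M_1=p^{n-1}M_n$. So $\alpha\in M_n+\Brr{p^{n-1}}(R)$, which by induction is $M_n+M_{n-1}=M_n$.
\end{proof}

\begin{theorem}
Let $n,d\geq1$.

(i) For every ring $R$ we have $\Brr{p^n}(R)=\bigcup_{m\geq1}\Sy_{n,m}(R)$. Moreover, any finitely many classes in $\Brr{p^n}(R)$ can be written as symbols $((a,b))_{n,m}$ with the same $m$ and the same $b$.

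(ii) Let $R=R^p[t_0,\ldots,t_{d-1}]$ and let $b\in W(R)$ be any vector whose first $d$ entries are $t_0,\ldots,t_{d-1}$. Then
$$W_n(R)\to\Brr{p^n}(R),\qquad a\mapsto((a,b))_{n,n+d-1},$$
is a surjective group morphism.

(iii) Let $e,m\geq1$. We have $\Brr{p^e}(R)\subseteq\Sy_{m,n}(R)$ for all rings $R$ generated over $R^p$ by $d$ elements if and only if
$$d(e-k)\leq(m-k)_+(n-k)_+\qquad\text{for }0\leq k<e.$$
The condition is already necessary for fields of $p$-rank $d$. In particular, $n+d-1$ cannot be lowered in (ii), even if $b$ is allowed to depend on the class.
\end{theorem}

\begin{proof}
Symbols of type $(n,m)$ are killed by $p^n$. So (ii) follows from Lemma 5.1 and Proposition 3.1. For (i) we apply Lemma 5.1 to the family of all elements of $R$. Finitely many classes lie in a finite sum $D_n(b_0)+\cdots+D_n(b_{r-1})$, and we use Proposition 3.1 again.

For (iii), let $\lambda=(e,\ldots,e)$, with $d$ terms. By Lemma 5.1, $\Brr{p^e}(R)=C_\lambda(R)$ for the rings in question, which include the fields of $p$-rank $d$. So Corollary 4.5 applies. If $e=n$, the inequality for $k=n-1$ is $m\geq n+d-1$.
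\end{proof}

We also obtain Albert's theorem for rings.

\begin{corollary}
Every class of $p$-power order in $\Br(R)$ has the form $((a,[t]))_N$ for some $N\geq1$, $a\in W_N(R)$ and $t\in R$. It is therefore split by $R[x]/(x^{p^N}-t)$ and by a Galois extension of $R$ with group $\ZZ/p^N\ZZ$. If the class is killed by $p^n$ and $R$ is generated over $R^p$ by $d$ elements, one can take $N=nd$, and in general no smaller value.
\end{corollary}

\begin{proof}
By Lemma 5.1 the class is in $C_\lambda(R)$ for some $\lambda=(n,\ldots,n)$, which has $d$ terms in the second situation. Let $N$ be the sum of the terms. Then $|\lambda|_k\leq(N-k)_+$ for all $k$, so $C_\lambda(R)\subseteq C_N(R)$ by Theorem 4.4. The splitting statements are Proposition 2.5 and Lemma 2.3(i). The class of Lemma 4.3 has index $p^{nd}$, which gives the last claim.
\end{proof}

It remains to find the relations over a field. Let $K$ have a finite $p$-basis $t_0,\ldots,t_{d-1}$, with $d\geq1$. Let $\OO$ be a Cohen ring of $K$, that is, a complete discrete valuation ring of characteristic $0$ with $\OO/p\OO=K$. We choose lifts $T_i\in\OO$ of the $t_i$. Each $\OO/p^n\OO$ is formally \'etale over $(\ZZ/p^n\ZZ)[T_0,\ldots,T_{d-1}]$. Hence $\Omega:=\varprojlim\Omega^1(\OO/p^n\OO)$ is a free $\OO$-module with basis $\diff T_i$, and $\Omega/p^n\Omega=\Omega^1(\OO/p^n\OO)$. For the same reason, any choice of lifts $\varphi(T_i)$ of the $t_i^p$ extends uniquely to an endomorphism $\varphi$ of $\OO$ lifting the Frobenius.

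We make the following choice. Put $T_d=0$ and $w_j=\sum_{i\leq j}p^iT_i^{p^{j-i}}$ for $0\leq j\leq d$. We take for $(\varphi(T_0),\ldots,\varphi(T_{d-1}))$ the image of $(T_0,\ldots,T_d)$ under the Witt vector Frobenius $W_{d+1}(\OO)\to W_d(\OO)$. Its entries do lift the $t_i^p$, and
$$\varphi(w_j)=w_{j+1}\qquad\text{for }0\leq j<d.$$
By Dwork's lemma, for $f\in\OO$ there is a unique vector in $W(\OO)$ with ghost components $f,\varphi f,\varphi^2f,\ldots$. Reducing it modulo $p$ defines a ring morphism $\iota:\OO\to W(K)$ with $\iota\varphi=F\iota$. We put
$$b=\iota(T_0)=(t_0,\ldots,t_{d-1},0,\ldots),$$
where the entries after the displayed zero need not vanish.

The map induced by $\varphi$ on $\Omega$ has image in $p\Omega$, and we denote by $\Phi$ its quotient by $p$. For $0\leq j\leq d$ let
$$\eta_j=p^{-j}\diff w_j=\sum_{i\leq j,\ i<d}T_i^{p^{j-i}-1}\diff T_i.$$
Then $\eta_0,\ldots,\eta_{d-1}$ is a basis of $\Omega$, and $\Phi(f\eta_j)=\varphi(f)\eta_{j+1}$ for $j<d$. We define an additive map $\tau:\Omega\to\OO$ by
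$$\tau\Big(\sum_{j<d}f_j\eta_j\Big)=\sum_{j<d}\varphi^{d-1-j}(f_j).$$

\begin{lemma}
The rule $f\diff g\mapsto((\iota f,\iota g))_n$ defines a surjective group morphism $\alpha_n:\Omega\to\Brr{p^n}(K)$. Its kernel is $U+p^n\Omega$, where $U=\diff\OO+(\Phi-1)\Omega$. We have $\alpha_n(f\eta_j)=((\iota f,b))_{n,n+j}$ for $0\leq j\leq d$.
\end{lemma}

\begin{proof}
The rule is biadditive, is killed by $p^n$ and satisfies the Leibniz relation, by Proposition 2.1. So it defines a morphism on $\Omega^1(\OO/p^n\OO)$, and hence on $\Omega$. By Lemma 2.2(i), $p\alpha_{n+1}=\alpha_n$. It follows that
\begin{align*}
\alpha_n(f\,\Phi^j(\diff g))&=\alpha_{n+j}(f\diff\varphi^jg)\\
&=((\iota f,F^j\iota g))_{n+j}=((\iota f,\iota g))_{n,n+j}.
\end{align*}
For $g=T_0$ this is the last claim. For $j=1$ it gives
$$\alpha_n(\Phi(f\diff g))=((F\iota f,\iota g))_{n,n+1}=\alpha_n(f\diff g).$$
Also $\alpha_n(\diff g)=((F^n1,\iota g))_n=0$. So $\alpha_n$ kills $U+p^n\Omega$.

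Modulo $p$ and exact forms, $\Phi$ is the inverse Cartier operator $\gamma:f\diff g\mapsto f^pg^{p-1}\diff g$. Hence the case $n=1$ is Kato's theorem, which says that $f\diff g\mapsto((f,g))_1$ identifies the cokernel of $\gamma-1:\Omega^1(K)\to\Omega^1(K)/\diff K$ with $\Brr p(K)$. (See [GS, Theorem 9.2.4 and Proposition 9.2.5] and [B1, \S1].)

For $n>1$, surjectivity follows by induction as in Lemma 5.1. Suppose that $\alpha_n(\omega)=0$. Then $\alpha_1(\omega)=p^{n-1}\alpha_n(\omega)=0$, so $\omega\in U+p\omega'$ for some $\omega'\in\Omega$. Now $\alpha_{n-1}(\omega')=\alpha_n(p\omega')=0$. By induction $\omega'\in U+p^{n-1}\Omega$, and so $\omega\in U+p^n\Omega$.
\end{proof}

\begin{theorem}
Let $K$ be a field of finite $p$-rank $d\geq1$. With the notation above, let
$$\mathcal N=\{\tau(\diff g)+\tau(\varphi(h)\eta_d)-h\mid g,h\in\OO\}.$$
For every $n\geq1$ there is a group isomorphism
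$$\OO/(\mathcal N+p^n\OO)\to\Brr{p^n}(K),\qquad f\mapsto((\iota f,b))_{n,n+d-1}.$$
\end{theorem}

\begin{proof}
By Lemma 5.4 the map on $\OO$ is $f\mapsto\alpha_n(f\eta_{d-1})$. For $\omega\in\Omega$ we have $\omega\equiv\tau(\omega)\eta_{d-1}$ modulo $(\Phi-1)\Omega$, and for $f\in\OO$ we have $\tau(f\eta_{d-1})=f$. So the map is surjective, with kernel $\tau(\ker\alpha_n)=\tau(U)+p^n\OO$. Finally, $\tau((\Phi-1)(h\eta_j))$ is $0$ if $j<d-1$, and is $\tau(\varphi(h)\eta_d)-h$ if $j=d-1$. Hence $\tau(U)=\mathcal N$.
\end{proof}

\bigskip
\noindent{\bf References}
\smallskip

[A] A. A. Albert, ``Structure of algebras'', AMS Colloquium Publications 24 (1939).

[AG] M. Auslander, O. Goldman, ``The Brauer group of a commutative ring'', Trans. Amer. Math. Soc. 97, 367--409 (1960).

[B1] C. N. Beli, ``Analogues of the $p^n$th Hilbert symbol in characteristic $p$ (updated)'', arXiv:1707.00689.

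[B2] C. N. Beli, ``A representation theorem for the $p^n$ torsion of the Brauer group in characteristic $p$'', arXiv:1711.00980.

[C] A. Chapman, ``The cyclicity of tensor products of cyclic $p$-algebras'', arXiv:2510.18421.

[CFM] A. Chapman, M. Florence, K. McKinnie, ``Common splitting fields of symbol algebras'', arXiv:2012.07496.

[CM] A. Chapman, K. McKinnie, ``Essential dimension, symbol length and $p$-rank'', arXiv:1908.08844.

[CHR] S. U. Chase, D. K. Harrison, A. Rosenberg, ``Galois theory and Galois cohomology of commutative rings'', Mem. Amer. Math. Soc. 52, 15--33 (1965).

[GS] P. Gille, T. Szamuely, ``Central simple algebras and Galois cohomology'', Cambridge University Press (2006).

[J] N. Jacobson, ``$p$-algebras of exponent $p$'', Bull. Amer. Math. Soc. 43, 667--670 (1937).

[KOS] M.-A. Knus, M. Ojanguren, D. J. Saltman, ``On Brauer groups in characteristic $p$'', in Brauer groups (Evanston, 1975), Lecture Notes in Math. 549, 25--49, Springer (1976).

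[S] D. J. Saltman, ``Mixed characteristic cyclic matters'', arXiv:2212.03713.

[Y] S. Yuan, ``Central separable algebras with purely inseparable splitting rings of exponent one'', Trans. Amer. Math. Soc. 153, 427--450 (1971).

\end{document}
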